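\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\calclayout
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tens}{{\textstyle\bigotimes}}
\newcommand{\ip}[2]{\big\langle #1,\, #2\big\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The entangled bias of free XOR games]{On the entangled bias of multiplayer XOR games with independent questions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $k$-player XOR game with independent questions and classical bias~$\beta$ has entangled bias at most $2^k\beta^{k/(2k-2)}$, and that this exponent is optimal for every~$k$.
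The exponent in the earlier bound of Bannink, Bri\"et, Buhrman, Labib and Lee is~$2^{-k}$.
We also prove an XOR lemma for these games with exponent~$1/2$, the largest that is valid for all~$k$.
\end{abstract}

\maketitle

\section{Introduction}

Tsirelson~\cite{Tsirelson} proved that entanglement can increase the bias of a two-player XOR game by at most a constant factor, namely Grothendieck's constant $K_G<1.783$.
His theorem ties Bell inequalities to the geometry of tensor products, and much effort has gone into finding out what remains of it when there are more players.

A \emph{$k$-player XOR game} $G=(f,\pi)$ consists of a probability distribution~$\pi$ on a product $X=X_1\times\dots\times X_k$ of finite sets and a function $f:X\to\{-1,1\}$.
A referee draws~$x$ from~$\pi$ and sends the question~$x_p$ to player~$p$.
Each player returns a sign, and they win if the product of the signs is~$f(x)$.
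In terms of the \emph{game tensor} $T(x)=\pi(x)f(x)$, the \emph{classical bias} and the \emph{entangled bias} are
\begin{align*}
\beta(G)&=\max\Big|\sum_{x\in X}T(x)\,a_1(x_1)\cdots a_k(x_k)\Big|,\\
\beta^*(G)&=\sup\Big\|\sum_{x\in X}T(x)\,A_1(x_1)\otimes\dots\otimes A_k(x_k)\Big\|.
\end{align*}
Here the $a_p(x_p)$ range over signs and the $A_p(x_p)$ over \emph{observables}, which are Hermitian unitary matrices of arbitrary finite size.

P\'erez-Garc\'ia, Wolf, Palazuelos, Villanueva and Junge~\cite{PWPVJ} discovered that the ratio $\beta^*(G)/\beta(G)$ is unbounded for three players, and Bri\"et and Vidick~\cite{BV} gave much smaller examples.
The ratio does stay bounded if the players are restricted to certain states, such as GHZ states~\cite{PWPVJ,BBLV}.
For arbitrary states, the natural substitute for Tsirelson's theorem is an inequality
\begin{equation}\label{eq:poly}
\beta^*(G)\leq C(k)\,\beta(G)^{\theta}
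\end{equation}
in which neither $C(k)$ nor $\theta>0$ depends on the number of questions.

A game is \emph{free} if~$\pi$ is a product distribution.
Bannink, Bri\"et, Buhrman, Labib and Lee~\cite{BBBLL} proved that free games satisfy
\begin{equation}\label{eq:old}
\beta^*(G)\leq\beta(G)^{1/2^k}.
\end{equation}
They compare both biases with a hypergraph norm from the theory of quasirandomness~\cite{CHPS}.
The hypergraph is doubled once for each player, and each doubling halves the exponent.
This leaves the problem of finding the correct exponent in~\eqref{eq:poly}, and in particular of deciding whether it must decay with~$k$.

A closely related problem concerns the sum $G_1\oplus\dots\oplus G_n$, in which the referee draws questions for all~$n$ games independently and the target sign is the product of the~$n$ targets.
For two players the entangled bias is multiplicative under this operation~\cite{CSUU}, and the classical bias obeys the XOR lemmas for discrepancy of Shaltiel~\cite{Shaltiel} and of Lee, Shraibman and \v{S}palek~\cite{LSS}.
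For three players multiplicativity fails; see~\cite{Decay} for recent work on that case.
The norm used in~\cite{BBBLL} is multiplicative, so it gives an XOR lemma for free games, again with exponent~$2^{-k}$.

It was shown recently~\cite{Conj} that the Euclidean injective norm becomes multiplicative once each tensor is paired with its complex conjugate.
As a consequence, the injective norm of a product of unit tensors is at most the square root of the product of their injective norms.
Passing from unit vectors to sign vectors by interpolation costs another square root, so a direct application to free games leads to the exponent~$1/4$.
We apply the multiplicativity theorem to the players' shared state instead, and obtain the exact exponent.

\begin{theorem}\label{thm:free}
For every $k\geq2$ and every free $k$-player XOR game~$G$,
\[
\beta^*(G)\leq 2^k\,\beta(G)^{\frac{k}{2k-2}}.
\]
For each~$k$, inequality~\eqref{eq:poly} fails for free games whenever $\theta>\frac{k}{2k-2}$.
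\end{theorem}

Thus an entangled bias of~$\eps$ guarantees a classical bias of at least $4^{1-k}\eps^{2-2/k}$, where~\eqref{eq:old} guarantees~$\eps^{2^k}$.
For three players the exponent of~$\eps$ drops from~$8$ to~$4/3$.
For two players we recover Tsirelson's theorem, apart from the constant.

For sums of games we prove the following.

\begin{theorem}\label{thm:xor}
For every $k\geq 2$ and all free $k$-player XOR games $G_1,\dots,G_n$,
\[
\beta(G_1\oplus\dots\oplus G_n)\leq\beta^*(G_1\oplus\dots\oplus G_n)\leq\prod_{j=1}^n\Big(2^k\beta(G_j)^{1/2}\Big).
\]
No exponent larger than~$1/2$ is valid for all~$k$, even for the classical bias of the sum and with~$2^k$ replaced by an arbitrary function of~$k$.
\end{theorem}

The proof of Theorem~\ref{thm:free} also tolerates correlated questions.
We measure their correlation by
\[
\Delta(\pi)=\inf_{\mu}\sum_{x\in X}\frac{\pi(x)^2}{\mu(x)},
\]
where~$\mu$ ranges over the strictly positive product distributions on~$X$.
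So $\Delta(\pi)-1$ is the $\chi^2$-divergence of~$\pi$ from the set of product distributions.

\begin{theorem}\label{thm:main}
For every $k\geq 2$ and every $k$-player XOR game $G=(f,\pi)$,
\[
\beta^*(G)\leq 2^k\,\beta(G)^{\frac{k}{2k-2}}\,\Delta(\pi)^{\frac{k-2}{4k-4}}.
\]
\end{theorem}

Free games have $\Delta(\pi)=1$, so this contains the inequality of Theorem~\ref{thm:free}.
The upper bounds are proved in Section~\ref{sec:main} and the optimality statements in Section~\ref{sec:lower}.

\section{Preliminaries}

\subsection{Notation}

We write $a\ll b$ if $a\leq Cb$ for a constant $C>0$, and $a\ll_k b$ if~$C$ may depend on~$k$.
All Hilbert spaces are finite-dimensional and come with a fixed basis, in which complex conjugates are taken.
Inner products are linear in the second argument.
For a matrix~$M$, the operator norm is~$\|M\|$, the Frobenius norm is~$\|M\|_F$, and $|M|=(M^*M)^{1/2}$.

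A \emph{state} is a positive semidefinite matrix of trace~$1$, and a \emph{correlation matrix} is a positive semidefinite matrix with unit diagonal.
The semidefinite order is denoted by~$\preceq$.
On positive semidefinite matrices, it is preserved by square roots and by tensor products.
The indices~$p,q$ always range over the players.

\subsection{Tensor norms and inequalities}

A \emph{$k$-tensor} is a vector $\phi\in\cH_1\otimes\dots\otimes\cH_k$.
Given a second one, $\chi\in\cK_1\otimes\dots\otimes\cK_k$, we write $\phi\boxtimes\chi$ for their tensor product, viewed as a $k$-tensor in $\bigotimes_p(\cH_p\otimes\cK_p)$.
Define
\begin{align*}
\|\phi\|_\eps&=\max\big\{|\langle u_1\otimes\dots\otimes u_k,\phi\rangle| :\ \|u_p\|_2=1\big\},\\
\gamma(\phi)&=\max\big\{\ip{\phi}{(\sigma_1^{1/2}\otimes\dots\otimes\sigma_k^{1/2})\phi}^{1/2} :\ \sigma_p\text{ a state on }\cH_p\big\}.
\end{align*}
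It is immediate that $\|\phi\|_\eps\leq\gamma(\phi)=\gamma(\bar\phi)\leq\|\phi\|_2$ and $\gamma(\phi\boxtimes\chi)\geq\gamma(\phi)\gamma(\chi)$.

The next lemma is a form of the Cauchy--Schwarz inequality which separates two tensors by doubling each of them.

\begin{lem}[Doubling]\label{lem:CS}
For all linear maps $M_p:\cK_p\to\cH_p$,
\[
\big|\ip{\phi}{(\tens_pM_p)\chi}\big|^2\leq\ip{\phi}{\big(\tens_p(M_pM_p^*)^{1/2}\big)\phi}\;\gamma(\chi)^2\prod_p\|M_p\|_F.
\]
\end{lem}

\begin{proof}
Let $M=\bigotimes_pM_p$ have singular value decomposition $\sum_is_iu_iv_i^*$. Then
\[
|\langle\phi,M\chi\rangle|^2\leq\Big(\sum_is_i|\langle\phi,u_i\rangle|^2\Big)\Big(\sum_is_i|\langle v_i,\chi\rangle|^2\Big)=\langle\phi,|M^*|\phi\rangle\,\langle\chi,|M|\chi\rangle.
\]
Both~$|M^*|$ and~$|M|$ factor over the players, and~$|M_p|$ is~$\|M_p\|_F$ times the square root of a state.
\end{proof}

By identifying matrices with vectors, we see that $\|\bar\phi\boxtimes\chi\|_\eps$ is the maximum of $|\langle\phi,(\bigotimes_pM_p)\chi\rangle|$ subject to $\|M_p\|_F=1$.
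Lemma~\ref{lem:CS} and the choice $M_p=\sigma_p^{1/2}$ therefore give
\begin{equation}\label{eq:pair}
\|\phi\boxtimes\chi\|_\eps\leq\gamma(\phi)\gamma(\chi)\qquad\text{and}\qquad\|\bar\phi\boxtimes\phi\|_\eps=\gamma(\phi)^2.
\end{equation}
In view of the second identity, multiplicativity under conjugate pairing~\cite{Conj} takes the following form.
To keep the paper self-contained, we prove it in the appendix.

\begin{theorem}\label{thm:mult}
For all $k$-tensors~$\phi$ and~$\chi$, we have $\gamma(\phi\boxtimes\chi)=\gamma(\phi)\gamma(\chi)$.
\end{theorem}

\subsection{An iterated Grothendieck inequality}

We use Grothendieck's inequality in the following standard form.
Let $(h_y)$ be a finite family of real integrable functions such that $\|\sum_ya(y)h_y\|_{L_1}\leq b$ for all signs~$a(y)$.
Then, for all real unit vectors~$v(y)$,
\begin{equation}\label{eq:GT}
\int\Big\|\sum_yh_y(\omega)v(y)\Big\|_2\,d\omega\leq K_G\,b.
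\end{equation}
Applying this to one variable of a multilinear form at a time is an idea that goes back to Tonge~\cite{Tonge}; see also~\cite{BBLV}.

Put $\kappa=\sqrt2K_G$.
For $x\in X_p$, let~$T_{p,x}$ be the $(k-1)$-tensor obtained from~$T$ by fixing the $p$th question to be~$x$.

\begin{lem}\label{lem:GT}
Let~$T$ be the tensor of a game~$G$, and let~$R_q$ be a correlation matrix on~$\C^{X_q}$ for each~$q$. Then, for every~$p$,
\[
\ip{T}{(\tens_qR_q)T}^{1/2}\leq\sum_{x\in X_p}\ip{T_{p,x}}{(\tens_{q\neq p}R_q)T_{p,x}}^{1/2}\leq\kappa^{k-1}\beta(G).
\]
\end{lem}

\begin{proof}
The first inequality is the triangle inequality, once each~$R_q$ is written as the Gram matrix of unit vectors.

For the second, take $p=1$.
We have $R_q\preceq R_q+\bar R_q=2\re R_q$, and $\re R_q$ is the Gram matrix of real unit vectors~$v_q(y)$.
It thus suffices to show that
\begin{equation}\label{eq:realGT}
\sum_{x_1}\Big\|\sum_{x_2,\dots,x_k}T(x)\,v_2(x_2)\otimes\dots\otimes v_k(x_k)\Big\|_2\leq K_G^{k-1}\beta(G).
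\end{equation}
With signs in place of all the vectors, the left-hand side is at most~$\beta(G)$.
We replace signs by vectors one player at a time, using the following claim:
if real vectors~$w_{xy}$ satisfy $\sum_x\|\sum_ya(y)w_{xy}\|_2\leq b$ for all signs~$a(y)$, then
\[
\sum_x\Big\|\sum_yw_{xy}\otimes v(y)\Big\|_2\leq K_G\,b
\]
for all real unit vectors~$v(y)$.

To prove the claim, let~$\xi$ be a standard Gaussian vector and put $h_y(x,\xi)=\langle\xi,w_{xy}\rangle$.
These functions satisfy the hypothesis of~\eqref{eq:GT} with bound $\sqrt{2/\pi}\,b$.
Hence the matrices $W_x=\sum_yv(y)w_{xy}^T$ satisfy $\sum_x\Exp\|W_x\xi\|_2\leq K_G\sqrt{2/\pi}\,b$.
If~$W$ has singular values~$s_i$, then Jensen's inequality gives
\[
\Exp\|W\xi\|_2=\Exp\big\|(s_i|\xi_i|)_i\big\|_2\geq\sqrt{2/\pi}\,\|W\|_F.
\]
This proves the claim, and $k-1$ applications of it give~\eqref{eq:realGT}.
\end{proof}

\section{The main argument}\label{sec:main}

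Fix a game $G=(f,\pi)$ with tensor~$T$.
Fix also observables~$A_p(x)$ on spaces~$\cH_p$, and let
\begin{equation}\label{eq:H}
H=\sum_{x\in X}T(x)\,A_1(x_1)\otimes\dots\otimes A_k(x_k).
\end{equation}
Our goal is to bound~$\|H\|$.
We first remove the spaces~$\cH_p$ from the problem, at the price of doubling the game tensor.
We then estimate the resulting quadratic form.

\subsection{Reducing to a quadratic form in the game tensor}

For a strictly positive product distribution $\nu=\nu_1\times\dots\times\nu_k$ on~$X$, write $T_\nu(x)=T(x)/\sqrt{\nu(x)}$.

\begin{lem}[Reduction to Gram matrices]\label{lem:gram}
There are correlation matrices~$R_p$ on~$\C^{X_p}$ with the following property.
For every strictly positive product distribution~$\nu$, the states
\[
\tau_p(x,x')=\sqrt{\nu_p(x)\nu_p(x')}\,R_p(x,x')
\]
satisfy
\[
\|H\|^2\leq\ip{T_\nu}{(\tau_1^{1/2}\otimes\dots\otimes\tau_k^{1/2})T_\nu}.
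\]
In particular, $\beta^*(G)\leq\gamma(T_\nu)$.
\end{lem}

\begin{proof}
The operator~$H$ is Hermitian, so it has a unit eigenvector~$\psi$ whose eigenvalue~$\lambda$ satisfies $|\lambda|=\|H\|$.
Let $\sigma_1,\dots,\sigma_k$ be states attaining the maximum in the definition of~$\gamma(\psi)$, and put
\[
R_p(x,x')=\tr\big(\sigma_pA_p(x)A_p(x')\big).
\]
This is a Gram matrix of the operators $\sigma_p^{1/2}A_p(x)$.
Its diagonal entries are~$1$ because $A_p(x)^2=I$.

Testing the equation $H\psi=\lambda\psi$ against the vector $(\bigotimes_p\sigma_p^{1/2})\psi$ gives
\begin{equation}\label{eq:test}
\lambda\,\gamma(\psi)^2=\sum_{x\in X}T(x)\,\ip{\psi}{\big(\tens_p\sigma_p^{1/2}A_p(x_p)\big)\psi}.
\end{equation}
Let~$M_p$ be the matrix with rows indexed by $x\in X_p$, columns indexed by pairs~$(a,b)$ of basis vectors of~$\cH_p$, and entries
\[
M_p\big(x,(a,b)\big)=\sqrt{\nu_p(x)}\,\big(\sigma_p^{1/2}A_p(x)\big)(a,b).
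\]
Then $M_pM_p^*=\tau_p$ and $\|M_p\|_F=1$.
The right-hand side of~\eqref{eq:test} is equal to $\langle T_\nu,(\bigotimes_pM_p)(\bar\psi\boxtimes\psi)\rangle$, so Lemma~\ref{lem:CS} gives
\[
\lambda^2\gamma(\psi)^4\leq\ip{T_\nu}{(\tens_p\tau_p^{1/2})T_\nu}\;\gamma(\bar\psi\boxtimes\psi)^2.
\]
By Theorem~\ref{thm:mult} the last factor is $\gamma(\psi)^4$, which is positive and cancels.
\end{proof}

Two features of this lemma will give the exact exponent.
The matrices~$R_p$ have unit diagonal, so Lemma~\ref{lem:GT} applies to them.
They also do not depend on~$\nu$, so we may choose~$\nu$ in terms of them.

\subsection{Choosing the weights}

Fix a strictly positive product distribution~$\mu$, and let $\Delta_\mu=\sum_x\pi(x)^2/\mu(x)$.
With~$R_p$ as in Lemma~\ref{lem:gram}, define
\[
w_p(x)=\ip{T_{p,x}}{(\tens_{q\neq p}R_q)T_{p,x}}^{1/2},\qquad W_p=\sum_{x\in X_p}w_p(x).
\]
Lemma~\ref{lem:GT} says that $W_p\leq\kappa^{k-1}\beta(G)$. We choose
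\[
\nu_p=\frac12\Big(\mu_p+\frac{w_p}{W_p}\Big),
\]
or $\nu_p=\mu_p$ in case $W_p=0$.

Since $\nu\geq2^{-k}\mu$, we have
\begin{equation}\label{eq:E0}
E_0:=\|T_\nu\|_2^2\leq2^k\Delta_\mu.
\end{equation}
Next, consider the quadratic form which has the identity in position~$p$ and~$\tau_q$ in every position $q\neq p$.
In it the weights~$\nu_q$ with $q\neq p$ cancel, and so
\begin{equation}\label{eq:Ep}
E_p:=\ip{T_\nu}{\big(I\otimes\tens_{q\neq p}\tau_q\big)T_\nu}=\sum_{x\in X_p}\frac{w_p(x)^2}{\nu_p(x)}\leq2W_p^2\leq2\kappa^{2k-2}\beta(G)^2.
\end{equation}

\subsection{Finishing the proof of Theorem~\ref{thm:main}}

It remains to interpolate between the $k+1$ estimates above.
Let $t_p(i)\geq 0$ be the eigenvalues of~$\tau_p$.
Let $c(i_1,\dots,i_k)$ be the coefficients of~$T_\nu$ in the corresponding product of orthonormal eigenbases.
We have
\[
\prod_pt_p(i_p)^{1/2}=\prod_p\Big(\prod_{q\neq p}t_q(i_q)\Big)^{\frac1{2k-2}}\qquad\text{and}\qquad\frac{k}{2k-2}+\frac{k-2}{2k-2}=1.
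\]
H\"older's inequality for the measure~$|c|^2$ therefore shows that
\[
\ip{T_\nu}{(\tens_p\tau_p^{1/2})T_\nu}=\sum_{i}|c(i)|^2\prod_pt_p(i_p)^{1/2}\leq E_0^{\frac{k-2}{2k-2}}\prod_{p=1}^kE_p^{\frac1{2k-2}}.
\]
Together with Lemma~\ref{lem:gram}, \eqref{eq:E0} and~\eqref{eq:Ep}, this gives
\[
\|H\|^2\leq(2^k\Delta_\mu)^{\frac{k-2}{2k-2}}\big(2\kappa^{2k-2}\beta(G)^2\big)^{\frac{k}{2k-2}}=(2K_G)^k\,\beta(G)^{\frac{k}{k-1}}\,\Delta_\mu^{\frac{k-2}{2k-2}}.
\]
Since $2K_G<4$, the theorem follows on taking the infimum over~$\mu$ and the supremum over the observables.\qed

\subsection{Passing to sums of games}

We now prove the inequality in Theorem~\ref{thm:xor}.
After discarding questions that are never asked, we may assume that the distribution of a free game is strictly positive.

Let $G_j=(f_j,\pi_j)$ and $S_j=\sqrt{\pi_j}\,f_j$.
If~$T$ and~$\pi$ are the tensor and the distribution of $G_1\oplus\dots\oplus G_n$, then $T_\pi=S_1\boxtimes\dots\boxtimes S_n$.
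By Lemma~\ref{lem:gram} and Theorem~\ref{thm:mult},
\[
\beta^*(G_1\oplus\dots\oplus G_n)\leq\gamma(S_1)\cdots\gamma(S_n).
\]
As $\kappa<4$, the next lemma completes the proof.
The states in the definition of~$\gamma$ have arbitrary diagonals, and we correct for this by complex interpolation.

\begin{lem}\label{lem:threelines}
If $G=(f,\pi)$ is free and $S=\sqrt{\pi}f$, then $\gamma(S)^2\leq\kappa^{k-1}\beta(G)$.
\end{lem}

\begin{proof}
By continuity it suffices to consider positive definite states~$\sigma_p$.
Let~$\Lambda_p$ be the diagonal matrix with entries $\Lambda_p(x)=\sigma_p(x,x)/\pi_p(x)$.
Put $\sigma=\bigotimes_p\sigma_p$ and $\Lambda=\bigotimes_p\Lambda_p$.
The vector-valued function
\[
\Phi(z)=\sigma^{z/2}\Lambda^{1/2-z}S
\]
is entire, and it is bounded on the strip $0\leq\re z\leq1$.

For real~$t$ we have $\|\Phi(it)\|_2^2=\sum_x\Lambda(x)\pi(x)=\tr\sigma=1$.
On the other edge of the strip, $\|\Phi(1+it)\|_2^2=\langle T,(\bigotimes_pR_p)T\rangle$, where $T=\pi f$ and
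\[
R_p(x,x')=\frac{\Lambda_p(x)^{it}\,\sigma_p(x,x')\,\Lambda_p(x')^{-it}}{\sqrt{\sigma_p(x,x)\,\sigma_p(x',x')}}.
\]
These are correlation matrices, so $\|\Phi(1+it)\|_2\leq\kappa^{k-1}\beta(G)$ by Lemma~\ref{lem:GT}.
The three lines theorem now gives $\langle S,\sigma^{1/2}S\rangle=\|\Phi(1/2)\|_2^2\leq\kappa^{k-1}\beta(G)$.
\end{proof}

\section{Optimality of the exponents}\label{sec:lower}

Our examples are free versions of the Pauli games of Bri\"et and Vidick~\cite{BV}, in the decoupled form studied by Pisier~\cite{Pisier}.
Estimates of the same kind as Lemma~\ref{lem:classical} below appear in both papers.

\begin{proposition}\label{prop:example}
Let $k\geq3$ and let~$d$ be a sufficiently large power of~$2$.
There is a $k$-player XOR game~$G$ with the uniform distribution and~$d^2$ questions per player such that
\[
\beta(G)\ll_k d^{1-k}(\log d)^k\qquad\text{and}\qquad\beta^*(G)\gg_k d^{-k/2}(\log d)^{-1/2}.
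\]
\end{proposition}

Let~$\cP$ be the set of the~$d^2$ Pauli observables on~$\C^d$, which satisfy $\tr(PQ)=d\,\delta_{PQ}$.
For $x\in\cP^k$, write $P_x=x_1\otimes\dots\otimes x_k$.
Let~$g,g'$ be independent standard Gaussian vectors in $(\R^d)^{\otimes k}$, and define
\[
t(x)=\re\langle g,P_xg'\rangle.
\]
The game will be obtained by rounding a multiple of~$t$ to signs.
Below, ``with high probability'' refers to the limit $d\to\infty$ with~$k$ fixed.

\subsection{Bounding the classical strategies}

\begin{lem}\label{lem:proj}
With high probability, for all $r_1,\dots,r_k\in\{1,\dots,d\}$ and all orthogonal projections~$\Pi_p$ on~$\C^d$ of rank at most~$r_p$,
\[
\big\|(\tens_p\Pi_p)g\big\|_2^2\ll_k r_1\cdots r_k+d\sum_{p:\,r_p<d}r_p.
\]
\end{lem}

\begin{proof}
Fix the ranks. Let $\rho=r_1\cdots r_k$, and let~$R$ be the sum of those~$r_p$ that are less than~$d$.
If $R=0$, the claim is that $\|g\|_2^2\ll d^k$. So assume $R\geq1$.

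It suffices to bound $\|(\bigotimes_pV_p)g\|_2$ over all contractions $V_p:\C^d\to\C^{r_p}$, where $V_p=I$ if $r_p=d$.
For fixed~$V_p$, this is a $1$-Lipschitz function of~$g$ with mean at most~$\sqrt\rho$.
It therefore exceeds $\sqrt\rho+C\sqrt{dR}$ with probability at most $e^{-C^2dR/2}$.

For each~$p$ with $r_p<d$, the contractions have a $\frac1{2k}$-net in operator norm of size at most $(6k)^{2dr_p}$.
By multilinearity, the supremum over all contractions is at most twice the maximum over these nets.
If $C=C(k)$ is large, the claimed bound thus fails with probability at most~$e^{-d}$.
There are only~$d^k$ choices for the ranks.
\end{proof}

\begin{lem}\label{lem:classical}
With high probability, all functions $a_p:\cP\to\{-1,1\}$ satisfy
\[
\Big|\sum_{x\in\cP^k}t(x)\prod_pa_p(x_p)\Big|\ll_k d^{3k/2+1}(\log d)^k.
\]
\end{lem}

\begin{proof}
The matrices $Z_p=d^{-3/2}\sum_{P\in\cP}a_p(P)P$ are Hermitian with $\|Z_p\|_F=1$.
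The sum in question equals $d^{3k/2}\re\langle g,(\bigotimes_pZ_p)g'\rangle$.

Order the eigenvalues of~$Z_p$ by decreasing modulus.
For $r=1,2,4,\dots,d$, let~$Z_{p,r}$ be the part of its spectral decomposition with indices in $[r,2r)$.
This matrix has rank at most~$r$, operator norm at most~$r^{-1/2}$ and Frobenius norm at most~$1$.
Thus $\bigotimes_pZ_p$ is a sum of $(1+\log_2d)^k$ matrices $Z=\bigotimes_pZ_{p,r_p}$.
We show that each of them satisfies $|\re\langle g,Zg'\rangle|\ll_kd$.
Put $\rho=r_1\cdots r_k$.

Suppose first that $\rho\geq d^2$, so that $\|Z\|\leq1/d$ and $\|Z\|_F\leq1$.
The Hanson--Wright inequality~\cite{RV} states that, for a real matrix~$Y$ and an absolute constant $c>0$,
\[
\Pr\big[|\langle g,Yg'\rangle|>s\big]\leq2\exp\big(-c\min\{s^2/\|Y\|_F^2,\ s/\|Y\|\}\big).
\]
Take~$Y$ to be the entrywise real part of~$Z$, and $s=Cd$ with $C\geq1$.
The probability is then at most $2e^{-cCd^2}$.
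For large $C=C(k)$, this allows a union bound over the $2^{kd^2}$ choices of signs and all choices of ranks.

Now suppose that $\rho<d^2$.
Let~$\Pi$ be the tensor product of the projections onto the ranges of the~$Z_{p,r_p}$.
By symmetry we may assume that~$r_1$ is the largest rank.
Lemma~\ref{lem:proj} gives $\|\Pi g\|_2^2\ll_k\rho+dr_1$.
Applied with~$d$ in place of~$r_1$, it gives $\|\Pi g\|_2^2\ll_kd\rho/r_1$.
As $\min\{r_1,\rho/r_1\}\leq\sqrt\rho$, we get $\|\Pi g\|_2^2\ll_k\rho+d\sqrt\rho$, and likewise for~$g'$.
Hence
\[
|\langle g,Zg'\rangle|\leq\rho^{-1/2}\|\Pi g\|_2\|\Pi g'\|_2\ll_k\sqrt\rho+d\leq2d.\qedhere
\]
\end{proof}

\subsection{Rounding to a free game}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
We have $t(x)=\tr(P_xB)$ for $B=\frac12(g'g^T+gg'^T)$, and therefore $\sum_xt(x)P_x=d^kB$.
Moreover $\|B\|\geq\frac12\|g\|_2\|g'\|_2$, which is at least $d^k/4$ with high probability.
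In that case there is a unit vector~$\psi$ such that
\begin{equation}\label{eq:quantum}
\big|\Exp_{x\in\cP^k}\,t(x)\langle\psi,P_x\psi\rangle\big|\geq1/4.
\end{equation}
Given~$g'$, each~$t(x)$ is a centered Gaussian of variance at most~$\|g'\|_2^2$.
So with high probability $|t(x)|\leq L$ for all~$x$, where $L=C(k)\,d^{k/2}\sqrt{\log d}$.
Fix~$g,g'$ for which this bound, \eqref{eq:quantum} and the conclusion of Lemma~\ref{lem:classical} all hold.

Choose independent signs~$f(x)$ with means $t(x)/L$.
For any fixed function $b:\cP^k\to[-1,1]$, Hoeffding's inequality gives
\[
\Pr\Big[\big|\Exp_{x\in\cP^k}\big(f(x)-t(x)/L\big)b(x)\big|>2k\,d^{1-k}\Big]\leq2e^{-2k^2d^2}.
\]
We can therefore fix~$f$ so that this event fails for the~$2^{kd^2}$ functions $\prod_pa_p(x_p)$ and for the function $\langle\psi,P_x\psi\rangle$.
The game~$G$ given by~$f$ and the uniform distribution then satisfies
\[
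\beta(G)\ll_k\frac{d^{3k/2+1}(\log d)^k}{d^{2k}L}+d^{1-k},\qquad\beta^*(G)\geq\frac1{4L}-2k\,d^{1-k}.
\]
Since $k\geq3$, these imply the stated bounds.
\end{proof}

\subsection{Comparing the exponents}

If~\eqref{eq:poly} holds for the games of Proposition~\ref{prop:example}, then $d^{-k/2}\leq d^{-(k-1)\theta+o(1)}$, and so $\theta\leq\frac{k}{2k-2}$.
For $k=2$ the same conclusion holds because $\beta^*\geq\beta$ and free games can have arbitrarily small bias.
This completes the proof of Theorem~\ref{thm:free}.

For Theorem~\ref{thm:xor}, let~$H$ be as in~\eqref{eq:H}, acting on a space of dimension~$m$.
Each entry of~$H^n$ is the value of the tensor of~$G^{\oplus n}$ on~$k$ complex functions bounded by~$1$.
Splitting these into real and imaginary parts shows that the entry has modulus at most $2^k\beta(G^{\oplus n})$.
Hence $\|H\|^n\leq2^km\,\beta(G^{\oplus n})$, and so
\[
\beta^*(G)\leq\liminf_{n\to\infty}\beta(G^{\oplus n})^{1/n}.
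\]
A classical XOR lemma with exponent~$\theta$ thus implies~\eqref{eq:poly}, which forces $\theta\leq\frac{k}{2k-2}$.
This tends to~$1/2$ as $k\to\infty$, which completes the proof of Theorem~\ref{thm:xor}.

\section{Discussion}

Theorem~\ref{thm:free} determines the exponent for a single game, but several finer questions remain.

\begin{itemize}
\item For fixed $k\geq3$, we have shown only that the best exponent in the XOR lemma lies between~$\frac12$ and~$\frac{k}{2k-2}$.
For two players the upper value is correct~\cite{CSUU,LSS}.
When we apply Theorem~\ref{thm:mult} to the game tensors, we discard the information on the diagonals supplied by Lemma~\ref{lem:gram}.
A version of that theorem which retains it might close the gap.

\item The constant in Theorem~\ref{thm:free} must be exponential in~$k$.
The games of Mermin and Ardehali~\cite{Mermin,Ardehali} include one with uniformly random bits as questions, for which $\beta^*\geq2^{-1/2}$ and $\beta\leq2^{(1-k)/2}$.
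We do not know the best base.
Nor have we shown that the theorem is sharp up to a constant for fixed~$k$, since Proposition~\ref{prop:example} loses logarithmic factors.

\item Our proof uses the tensor product structure of the players' space, through the states~$\sigma_p$ in Lemma~\ref{lem:gram}.
It does not apply if the observables of different players are only assumed to commute on an infinite-dimensional space.
It would be interesting to know whether the exponent is the same in that model.
\end{itemize}

\appendix
\section{Multiplicativity under conjugate pairing}

Here we prove Theorem~\ref{thm:mult}.
We write~$S$, $I$ and~$D$ for von Neumann entropy, mutual information and relative entropy, all with natural logarithms.
Besides strong subadditivity, data processing, joint convexity and the inequalities of Pinsker and Holevo, we use the following two results.

\emph{The Alicki--Fannes inequality}~\cite{AF}.
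The conditional entropy $S(A|B)$ is uniformly continuous in trace norm, with a modulus of continuity that depends only on the dimension of~$A$.

\emph{The substate theorem}~\cite{JRS,JN}, combined with Uhlmann's theorem.
For every $\delta>0$ there is a constant~$C_\delta$ with the following property.
Let $u\in\cH\otimes\cK$ be a unit vector with marginal~$\rho$ on~$\cH$, where $\dim\cK\geq\dim\cH$, and let~$\sigma$ be a state with $D(\rho\|\sigma)\leq s$.
Then there is a unit vector~$u'$ with $\|u-u'\|_2\leq\delta$ whose marginal satisfies $\rho'\preceq e^{C_\delta(s+1)}\sigma$.

\subsection{Finding an almost classical set of sites}

The next lemma is of de Finetti type.
It is proved by the conditioning method of Raghavendra and Tan~\cite{RT} and Brand\~ao and Harrow~\cite{BH}.

\begin{lem}\label{lem:deFinetti}
For every integer $N\geq1$ and every $\eta>0$ there is a $c>0$ such that the following holds for all large~$\ell$.
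Let~$\rho$ be a state on~$\ell$ sites of dimension~$N$.
Then there are a set~$J$ of~$j$ sites, with $c\ell\leq j\leq\ell/2$, and a convex combination~$\sigma$ of at most~$e^{\eta j}$ product states on these sites, such that $D(\rho_J\|\sigma)\leq\eta j$.
\end{lem}

\begin{proof}
Fix an informationally complete measurement~$\mathcal M$ on~$\C^N$, with~$r$ outcomes say.
It has a linear left inverse, so $\|\xi\|_1\leq C_N\|(\mathcal M\otimes\mathrm{id})\xi\|_1$ for every operator~$\xi$ on $\C^N\otimes\cK$, where~$C_N$ does not depend on~$\cK$.

List the sites as $A_1,\dots,A_\ell$ in uniformly random order.
All entropic quantities below are averaged over this order.
The function $h(t)=S(A_{t+1}|A_1\dots A_t)$ is non-increasing, and $|h|\leq\log N$.
Let~$m$ be a large integer, and put $t_i=m^{2i}\lfloor\ell/(2m^{2m})\rfloor$ for $0\leq i\leq m$.
By the pigeonhole principle, some $t=t_i$ with $i<m$ satisfies
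\begin{equation}\label{eq:scale}
h(t)-h(m^2t)\leq\frac{2\log N}{m}.
\end{equation}

Let $B=A_1\dots A_t$, and let~$Y_s$ be the outcome of~$\mathcal M$ on~$A_{t+s}$.
Then $I(Y_1\dots Y_{mt}:B)\leq t\log N$.
By the chain rule there is a $u<mt$ such that $Y=(Y_1,\dots,Y_u)$ satisfies $I(Y_{u+1}:B|Y)\leq(\log N)/m$.
Put $A=A_{t+u+1}$.
Pinsker's inequality and the choice of~$\mathcal M$ give
\[
\Exp\big\|\rho_{AB|y}-\rho_{A|y}\otimes\rho_{B|y}\big\|_1\leq C_N\sqrt{2(\log N)/m},
\]
where the expectation is over the order and the outcome~$y$ of~$Y$.
By the Alicki--Fannes inequality, $I(A:B|Y)\leq\delta_m$, where~$\delta_m$ depends only on~$m$ and~$N$ and tends to~$0$ as $m\to\infty$.
Consequently
\begin{equation}\label{eq:single}
S(A|Y)\leq S(A|BY)+\delta_m\leq h(t)+\delta_m.
\end{equation}

Let~$J$ consist of the $j=(m^2-m)t$ sites that follow~$A_{t+u}$.
By symmetry, each of them satisfies~\eqref{eq:single}.
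Since~$Y$ is obtained from~$u$ sites and $u+j\leq m^2t$, the chain rule and data processing give $S(A_J|Y)\geq j\,h(m^2t)$.
With~\eqref{eq:scale} we obtain
\[
\Exp\,D\big(\rho_{J|y}\,\big\|\,\tens_{s\in J}\rho_{s|y}\big)=\sum_{s\in J}S(A_s|Y)-S(A_J|Y)\leq j\Big(\frac{2\log N}{m}+\delta_m\Big).
\]
If~$m$ is large in terms of~$N$ and~$\eta$, this is at most~$\eta j$, and also $r^u\leq r^{mt}\leq e^{\eta j}$.
Fix an order for which the average over~$y$ is at most~$\eta j$.
By joint convexity, the state $\sigma=\Exp_y\bigotimes_{s\in J}\rho_{s|y}$ has the required properties.
Finally, $t_0\leq j\leq t_m\leq\ell/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mult}}

Let $\phi\neq0$ be a tensor in $\bigotimes_p\cH_p$, and put $F(n)=\|(\bar\phi\boxtimes\phi)^{\boxtimes n}\|_\eps$.
By~\eqref{eq:pair}, any product of~$n$ tensors, each equal to~$\phi$ or~$\bar\phi$, has $\gamma^2=F(n)$.
The function~$F$ is supermultiplicative and at most $\|\phi\|_2^{2n}$, so
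\[
v:=\lim_{n\to\infty}F(n)^{1/2n}=\sup_nF(n)^{1/2n}
\]
exists.
We will show that $v\leq\gamma(\phi)$.
This implies $\gamma(\bar\phi\boxtimes\phi)=F(2)^{1/2}\leq\gamma(\phi)^2$, and the same holds for~$\chi$.
The theorem then follows from~\eqref{eq:pair}, because
\[
\gamma(\phi\boxtimes\chi)^2=\big\|(\bar\phi\boxtimes\phi)\boxtimes(\bar\chi\boxtimes\chi)\big\|_\eps\leq\gamma(\bar\phi\boxtimes\phi)\,\gamma(\bar\chi\boxtimes\chi)\leq\gamma(\phi)^2\gamma(\chi)^2.
\]

Fix $\eta>0$, and let $\ell=2n$ be large.
Put $\Psi=(\bar\phi\boxtimes\phi)^{\boxtimes n}$, and choose unit vectors $u_p\in\cH_p^{\otimes\ell}$ with $|\langle\bigotimes_pu_p,\Psi\rangle|=F(n)$.
View $\bigotimes_pu_p$ as a pure state on~$\ell$ sites, each a copy of $\bigotimes_p\cH_p$, and apply Lemma~\ref{lem:deFinetti}.
This gives a set~$J$ of~$j$ sites.
Tracing out all players but~$p$, we see that the marginal of~$u_p$ on~$J$ has relative entropy at most~$\eta j$ from a convex combination of at most~$e^{\eta j}$ states~$\sigma_{p,y}$, each a product over the sites.

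The substate theorem with $\delta=1/(2k)$ gives unit vectors~$u_p'$ with $\|u_p-u_p'\|_2\leq1/(2k)$, whose marginals on~$J$ satisfy
\[
\rho_p'\preceq K\sum_y\sigma_{p,y},\qquad\text{where }\log K\ll_k\eta j+1.
\]
Replace the vectors~$u_p$ by~$u_p'$ one at a time.
Each step changes the inner product with~$\Psi$ by at most $\|\Psi\|_\eps/(2k)$, so
\begin{equation}\label{eq:smooth}
\big|\ip{\tens_pu_p'}{\Psi}\big|\geq F(n)/2.
\end{equation}

Write $\Psi=\Psi_J\boxtimes\Psi_{J^c}$.
Arrange the conjugate of~$u_p'$ as a matrix~$M_p$ whose rows correspond to~$J$ and whose columns correspond to~$J^c$.
The inner product in~\eqref{eq:smooth} is then $\langle\bar\Psi_J,(\bigotimes_pM_p)\Psi_{J^c}\rangle$.

We have $M_pM_p^*\preceq KQQ^*$, where~$Q$ is the block row with blocks $\bar\sigma_{p,y}^{1/2}$.
Hence $M_p=\sqrt K\,QV$ for a contraction~$V$.
Splitting~$V$ into blocks, we get $M_p=\sum_yM_{p,y}$ with
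\[
M_{p,y}M_{p,y}^*\preceq K\bar\sigma_{p,y}\qquad\text{and thus}\qquad\|M_{p,y}\|_F\leq\sqrt K.
\]
For any $y_1,\dots,y_k$, Lemma~\ref{lem:CS} now gives
\begin{align*}
\big|\ip{\bar\Psi_J}{(\tens_pM_{p,y_p})\Psi_{J^c}}\big|^2
&\leq K^k\,\ip{\bar\Psi_J}{(\tens_p\bar\sigma_{p,y_p}^{1/2})\bar\Psi_J}\,F(\ell-j)\\
&\leq K^k\,\gamma(\phi)^{2j}\,v^{2(\ell-j)}.
\end{align*}
In the last step we used that the inner product factors over the sites in~$J$.

Summing over $y_1,\dots,y_k$ and using~\eqref{eq:smooth}, we find
\[
F(n)\leq2e^{k\eta j}K^{k/2}\gamma(\phi)^jv^{\ell-j}.
\]
Now $F(n)=v^\ell e^{-o(\ell)}$, and $j\geq c\ell$ with~$c$ independent of~$\ell$.
Taking $j$th roots and letting $\ell\to\infty$ gives $v\leq e^{C(k)\eta}\gamma(\phi)$.
As~$\eta$ was arbitrary, $v\leq\gamma(\phi)$.\qed

\begin{thebibliography}{99}

\bibitem{AF} R.~Alicki and M.~Fannes. Continuity of quantum conditional information. \emph{J. Phys. A} 37 (2004), L55--L57.

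\bibitem{Ardehali} M.~Ardehali. Bell inequalities with a magnitude of violation that grows exponentially with the number of particles. \emph{Phys. Rev. A} 46 (1992), 5375--5378.

\bibitem{BBBLL} T.~Bannink, J.~Bri\"et, H.~Buhrman, F.~Labib and T.~Lee. Bounding quantum-classical separations for classes of nonlocal games. \emph{STACS 2019}. arXiv:1811.11068.

\bibitem{BH} F.~G.~S.~L. Brand\~ao and A.~W. Harrow. Product-state approximations to quantum states. \emph{Comm. Math. Phys.} 342 (2016), 47--80.

\bibitem{BBLV} J.~Bri\"et, H.~Buhrman, T.~Lee and T.~Vidick. Multiplayer XOR games and quantum communication complexity with clique-wise entanglement. arXiv:0911.4007.

\bibitem{BV} J.~Bri\"et and T.~Vidick. Explicit lower and upper bounds on the entangled value of multiplayer XOR games. \emph{Comm. Math. Phys.} 321 (2013), 181--207.

\bibitem{CSUU} R.~Cleve, W.~Slofstra, F.~Unger and S.~Upadhyay. Perfect parallel repetition theorem for quantum XOR proof systems. \emph{Comput. Complexity} 17 (2008), 282--299.

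\bibitem{CHPS} D.~Conlon, H.~H\`an, Y.~Person and M.~Schacht. Weak quasi-randomness for uniform hypergraphs. \emph{Random Structures Algorithms} 40 (2012), 1--38.

\bibitem{Conj} \emph{Exact multiplicativity under conjugate pairing: $\mathsf{QMA}(k)$ parallel repetition, channel norms, and entanglement}. Preprint, arXiv:2612.47141.

\bibitem{Decay} \emph{Exponential decay of the entangled bias of three-player XOR games}. Preprint, arXiv:2612.50019.

\bibitem{JN} R.~Jain and A.~Nayak. Short proofs of the quantum substate theorem. \emph{IEEE Trans. Inform. Theory} 58 (2012), 3664--3669.

\bibitem{JRS} R.~Jain, J.~Radhakrishnan and P.~Sen. A property of quantum relative entropy with an application to privacy in quantum communication. \emph{J. ACM} 56 (2009), Article 33.

\bibitem{LSS} T.~Lee, A.~Shraibman and R.~\v{S}palek. A direct product theorem for discrepancy. \emph{CCC 2008}, 71--80.

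\bibitem{Mermin} N.~D. Mermin. Extreme quantum entanglement in a superposition of macroscopically distinct states. \emph{Phys. Rev. Lett.} 65 (1990), 1838--1840.

\bibitem{PWPVJ} D.~P\'erez-Garc\'ia, M.~M. Wolf, C.~Palazuelos, I.~Villanueva and M.~Junge. Unbounded violation of tripartite Bell inequalities. \emph{Comm. Math. Phys.} 279 (2008), 455--486.

\bibitem{Pisier} G.~Pisier. Tripartite Bell inequality, random matrices and trilinear forms. arXiv:1203.2509.

\bibitem{RT} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{SODA 2012}, 373--387.

\bibitem{RV} M.~Rudelson and R.~Vershynin. Hanson--Wright inequality and sub-gaussian concentration. \emph{Electron. Commun. Probab.} 18 (2013), no.~82.

\bibitem{Shaltiel} R.~Shaltiel. Towards proving strong direct product theorems. \emph{Comput. Complexity} 12 (2003), 1--22.

\bibitem{Tonge} A.~Tonge. The von Neumann inequality for polynomials in several Hilbert--Schmidt operators. \emph{J. London Math. Soc.} 18 (1978), 519--526.

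\bibitem{Tsirelson} B.~S. Tsirelson. Quantum analogues of the Bell inequalities. The case of two spatially separated domains. \emph{J. Soviet Math.} 36 (1987), 557--570.

\end{thebibliography}
\end{document}
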